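\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Regularity of elliptic BV-BFV theories}
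\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Mnev and Reshetikhin proved that the evolution relation of a BV-BFV theory is Lagrangian under a regularity assumption, which has a bulk part and a boundary part. We show that for every elliptic theory the bulk part follows from the boundary part. We remove both parts under a pointwise condition on the symbol, which covers Euclidean Yang-Mills theory and gravity at every solution on every compact spacetime. For translation invariant elliptic theories with arbitrary lower order terms we find the exact criterion: the evolution relation is Lagrangian on all domains if and only if the largest nonzero minors of the full symbol, divided by their common factor, have finitely many common complex zeros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical field theory on a spacetime with boundary produces a symplectic space of boundary fields. Inside this space lies the evolution relation, the set of boundary values of solutions. For a cylinder with a well posed Cauchy problem it is the graph of the time evolution. For other spacetimes one still expects it to be Lagrangian, since it should be the classical limit of a state.

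For gauge theories this expectation was given a cohomological form by Cattaneo, Mnev and Reshetikhin \cite{CMR}. Their main structural theorem concerns \emph{regular} BV-BFV theories. In such a theory the evolution relation is Lagrangian, the moduli spaces satisfy Lefschetz duality, and the moduli spaces of vacua are symplectic. Regularity consists of three identities for the linearized cohomological vector field, two in the bulk and one on the boundary. In \cite{CMR} they are verified for abelian theories by Hodge theory, a perturbation argument is indicated for AKSZ theories, and for Yang-Mills theory they are assumed. It is also suggested there that regularity is a kind of ellipticity.

In this paper we work out the relation between the two notions. First, we prove that for an arbitrary elliptic theory the two bulk identities follow from the boundary identity (Theorem \ref{thm:bdry}). Regularity is thus a property of the BFV complex alone, and it is preserved by gluing. Second, we prove all three identities when the symbols of the gauge transformations and of the Noether identities have constant rank at complex covectors (Theorem \ref{thm:symbol}). This makes the theorem of \cite{CMR} unconditional for Yang-Mills theory, Euclidean gravity and AKSZ theories. Third, we classify the translation invariant elliptic theories which are regular on all domains in $\RR^n$ (Theorem \ref{thm:class}). They are those for which an explicit algebraic set $\Sigma\subset\CC^n$ is finite. For all the others the Lagrangian property itself fails on some domain. The answer depends on the lower order terms, which can both create and destroy regularity.

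The Lagrangian property was studied for abelian Yang-Mills fields in \cite{DM}, and for AKSZ theories in derived geometry in \cite{Cal}. In \cite{CM} it is proved for the wave equation on a class of plane domains and disproved on Misner space. The last example shows that ellipticity cannot be omitted from Theorem \ref{thm:bdry}.

On the analytic side our model is the Dolbeault complex. Its boundary values were studied in \cite{KR}, and its cohomology can fail to be Hausdorff \cite{Se,LS}. The proof of Theorem \ref{thm:bdry} adapts the Cartan-Serre finiteness argument and the proof of Serre duality. Theorem \ref{thm:symbol} is close to the work on coercive Neumann problems and Hodge decompositions in \cite{Sw,KL}, and we use the reduction to operators of order zero as in \cite{SS}. For constant rank over $\CC$ see \cite{GS}. Theorem \ref{thm:class} rests on the homological approach of Malgrange and Palamodov \cite{Ma,Pa}.

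As in \cite{CMR}, ``Lagrangian'' is a statement about tangent spaces. We work with the linearization at a classical solution, which need not be a smooth point of the moduli space. We do not construct manifold structures on moduli spaces, and we do not classify non-elliptic theories. Spacetimes are compact with smooth boundary, and fields are smooth up to the boundary.

Section \ref{sec:lin} recalls the linearized theory and the meaning of regularity. Section \ref{sec:ell} treats elliptic theories on arbitrary spacetimes, and Section \ref{sec:const} contains the classification. Examples are given in Section \ref{sec:ex}. The facts we need from analysis and algebra are collected in Appendices \ref{app:an} and \ref{app:alg}.

\section{Linearized BV-BFV theories}\label{sec:lin}

\subsection{The bulk and the boundary}

Let $N$ be a spacetime of dimension $n$.

\begin{definition}
A \emph{linear BV theory} on $N$ consists of the following data.
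\begin{itemize}
\item A real or complex graded vector bundle $E=\bigoplus E^k$ of finite rank, with space of smooth sections $\F$.
\item A bilinear pairing $\la\cdot,\cdot\ra$ on $\F$, obtained by integrating fiberwise perfect density valued pairings of $E^k$ with $E^{1-k}$, and symmetric up to sign on homogeneous elements.
\item A differential operator $Q$ of degree $1$ with $Q^2=0$, such that $\la Qu,v\ra=\la u,Qv\ra$ when $u$ or $v$ is supported in the interior.
\end{itemize}
\end{definition}

The linearization of a BV theory at a classical solution $X$ is of this form. In the notation of \cite{CMR}, $\F=T_X\F_N$, $Q=\hat Q_X$, and the pairing is $\omega_N$ up to signs depending on the degree. The fields of ghost number $-k$ are the sections of $E^k$.

Call $v\in\F$ \emph{vertical} if $\la Qv,u\ra=\la v,Qu\ra$ for all $u\in\F$, and let $\V$ be the space of vertical fields. If $1_N$ denotes extension by zero to a larger manifold, the condition says that $Q(1_Nv)=1_NQv$ as distributions. Put
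\[
Z=\ker Q,\qquad B=Q\F,\qquad Z_v=Z\cap\V,\qquad B_v=Q\V .
\]
Testing against fields supported in the interior gives
\begin{equation}\label{easy}
B^\perp=Z_v,\qquad B_v^\perp=Z .
\end{equation}
In particular $B_v\subset Z^\perp\subset B^\perp=Z_v$. Hence $Q$ induces a differential $Q_\pa$ on $\F_\pa=\F/\V$. If $\pi:\F\to\F_\pa$ is the projection, then
\begin{equation}\label{green}
\omega_\pa(\pi u,\pi v)=\la Qu,v\ra-\la u,Qv\ra
\end{equation}
is a nondegenerate form on $\F_\pa$. For a BV-BFV theory this is the linearized BFV complex, because there \eqref{green} holds with a surjective restriction map and a nondegenerate boundary form.

The \emph{evolution relation} is $\cL=\pi(Z)$. It is isotropic by \eqref{green}, and it is called Lagrangian if $\cL^\perp=\cL$. The tangent space to the moduli space of vacua is $\I=Z_v/(Z_v\cap B)$.

\subsection{Regularity}

The following is the assumption of \cite[Section 3.4.3]{CMR}, taken at the given solution.

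\begin{definition}
The theory is \emph{regular} if
\begin{align}
Z^\perp&=B_v,\tag{R1}\label{R1}\\
Z_v^\perp&=B,\tag{R2}\label{R2}\\
(\ker Q_\pa)^\perp&=\im Q_\pa.\tag{R3}\label{R3}
\end{align}
\end{definition}

In each identity the right side is always contained in the left side.

\begin{proposition}[\cite{CMR}]\label{prop:cmr}
If \eqref{R1} and \eqref{R2} hold, then $\cL$ is Lagrangian, the Lefschetz pairing of $Z_v/B_v$ with $Z/B$ is nondegenerate, and the pairing on $\I$ is nondegenerate.
\end{proposition}

\begin{proof}
By \eqref{green}, $\pi u\in\cL^\perp$ if and only if $Qu\in Z^\perp$. Also $\pi u\in\cL$ if and only if $Qu\in B_v$. Thus
\begin{equation}\label{lagr}
\cL\text{ is Lagrangian}\iff Z^\perp\cap B=B_v ,
\end{equation}
and this follows from \eqref{R1}. The other claims are immediate from \eqref{R1} and \eqref{R2}.
\end{proof}

\begin{lemma}\label{lem:R3}
If \eqref{R1} and \eqref{R2} hold and $\dim\I<\infty$, then \eqref{R3} holds.
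\end{lemma}

\begin{proof}
Let $l\perp\ker Q_\pa$. Then $l\in\cL^\perp=\cL$, so $l=\pi z$ with $z\in Z$. If $Qu\in Z_v$, then $\pi u\in\ker Q_\pa$, and \eqref{green} gives $\la z,Qu\ra=0$. Thus $\la z,\cdot\ra$ descends to $\I$. Since $\I$ is finite dimensional with a nondegenerate pairing, there is $z'\in Z_v$ with $z-z'\in Z_v^\perp=B$. Hence $l=\pi(z-z')\in\im Q_\pa$.
\end{proof}

Call a linear functional on $\F$ \emph{smooth} if it has the form $\la v,\cdot\ra$ with $v\in\F$. Note that
\begin{equation}\label{smooth}
\la v,Qu\ra=\la f,u\ra\ \text{ for all }u\in\F\iff v\in\V\text{ and }Qv=f .
\end{equation}

\section{Elliptic theories on spacetimes with boundary}\label{sec:ell}

\subsection{Ellipticity}

To include first order formulations with auxiliary fields we use Douglis-Nirenberg weights.

\begin{definition}
A system of \emph{weights} is a decomposition $E^k=\bigoplus_w E^k_w$, $w\in\mathbb Z$, such that for all nonzero summands $E^k_w$ and $E^{k+1}_{w'}$ we have $w\le w'$, and the block $Q_{w'w}$ of $Q$ between them has order at most $w'-w$. The \emph{symbol} $\sigma^k(x,\zeta):E^k_x\otimes\CC\to E^{k+1}_x\otimes\CC$ is obtained by keeping the terms of order exactly $w'-w$ and replacing $\pa$ by a complex covector $\zeta$. The theory is \emph{elliptic} if, for some system of weights, the complex $\sigma(x,\xi)$ is exact for all $x\in N$ and all real $\xi\ne0$.
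\end{definition}

Multiplying $\zeta$ by a nonzero complex number changes $\sigma$ by a conjugation. In particular the symbol of an elliptic theory is exact at $i\xi$ as well.

\begin{lemma}\label{lem:par}
In an elliptic theory there are operators $H,K:\F\to\F$ such that $K$ has a smooth kernel on $N\times N$, the functional $\la f,H\cdot\ra$ is smooth for every $f\in\F$, and
\begin{equation}\label{hom}
z=QHz+Kz\qquad\text{for all }z\in Z_v .
\end{equation}
\end{lemma}

\begin{proof}
Extend $E$ and $Q$, with the same bounds on orders, to an open manifold containing $N$. The extension need not square to zero outside $N$. Choose metrics, connections and a large integer $d$. Let $Q^\#$ be the operator of degree $-1$ with blocks $(\nabla^*\nabla)^{d-(w'-w)}(Q_{w'w})^*$, where the star is the formal adjoint, and put
\[
\Box=QQ^\#+Q^\#Q .
\]
The block of $\Box$ from weight $w$ to weight $w'$ has order at most $2d+w'-w$. At a unit covector $\xi$ its weighted symbol is $\sigma\sigma^*+\sigma^*\sigma$ with $\sigma=\sigma(x,i\xi)$, which is invertible for $x$ near $N$. Let $\Gamma$ be a properly supported parametrix of $\Box$ near $N$, and put $h=Q^\#\Gamma$. The block of $h$ from $E^{k+1}_{w'}$ to $E^k_w$ has order at most $w-w'\le0$.

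The classical pseudodifferential operators all of whose homogeneous symbol terms vanish over $N$ form a two-sided ideal, and their kernels are smooth on $N\times N$. Modulo this ideal $Q^2=0$, so $Q$ commutes with $\Box$ and with $\Gamma$. Hence $K=1-Qh-hQ$ belongs to the ideal. For $z\in Z_v$ we have $Q(1_Nz)=0$, and \eqref{hom} follows with $Hu=h(1_Nu)|_N$. Finally, $h$ is locally bounded on $L^2$, so the transpose of $H$ is $f\mapsto h^t(1_Nf)|_N$. Both $H$ and its transpose preserve $\F$ by (A1) of Appendix \ref{app:an}.
\end{proof}

\subsection{Bulk regularity from the boundary}

\begin{theorem}\label{thm:bdry}
An elliptic theory is regular if and only if $(\ker Q_\pa)^\perp=\im Q_\pa$. In this case $\cL$ is Lagrangian, Lefschetz duality holds, and $\I$ is a finite dimensional symplectic space.
\end{theorem}

\begin{proof}
Assume \eqref{R3} and put $Z_0=Z_v+B$. We first show that
\begin{equation}\label{Z0}
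Z_0=(Z_v\cap B)^\perp .
\end{equation}
The inclusion $\subset$ follows from \eqref{easy}. Let $g\perp Z_v\cap B$. Then $g\perp B_v$, so $Qg=0$. If $\pi u\in\ker Q_\pa$, then $Qu\in Z_v\cap B$ and $\omega_\pa(\pi g,\pi u)=-\la g,Qu\ra=0$. By \eqref{R3}, $\pi g=\pi Qa$ for some $a$, and $g-Qa\in Z_v$. This proves \eqref{Z0}. In particular $Z_0$ is closed in the Fr\'echet space $\F$.

By \eqref{hom}, the map
\[
Z_v\oplus\F\to Z_0,\qquad (z,u)\mapsto Kz+Qu
\]
is well defined and surjective, and its first summand is compact. By the theorem of Schwartz (A4), $B$ is closed and has finite codimension in $Z_0$. So $\I\cong Z_0/B$ is finite dimensional.

To prove \eqref{R2}, let $f\perp Z_v$. Then $f\in Z_0$ by \eqref{Z0}. After subtracting an element of $B$ we may assume $f\in Z_v$, and then $f\perp Z_0$. Let $\lambda$ be a continuous functional on $\F$ vanishing on $B$. Since $K$ has a smooth kernel, $\lambda K=\la g,\cdot\ra$ for some $g\in\F$. By \eqref{hom}, $\lambda=\la g,\cdot\ra$ on $Z_v$. Hence $g\perp Z_v\cap B$, that is, $g\in Z_0$. Therefore $\lambda(f)=\la g,f\ra=0$. As $B$ is closed, the Hahn-Banach theorem gives $f\in B$.

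To prove \eqref{R1}, let $f\perp Z$. The functional $Qu\mapsto\la f,u\ra$ on $B$ is well defined, and it is continuous by the open mapping theorem. Extend it to a continuous functional $\lambda$ on $\F$. By Lemma \ref{lem:par} there is $v\in\F$ such that
\[
\lambda(z)=\la f,Hz\ra+\lambda(Kz)=\la v,z\ra\qquad\text{for all }z\in Z_v .
\]
Thus $\la f,u\ra=\la v,Qu\ra$ whenever $\pi u\in\ker Q_\pa$. Taking $u$ supported in the interior we get $f=Qv$. The same identity then says that $\pi v\perp\ker Q_\pa$. By \eqref{R3}, $v-Qa\in\V$ for some $a$, and $f=Q(v-Qa)\in B_v$.

The remaining claims follow from Proposition \ref{prop:cmr}.
\end{proof}

The boundary complex is the direct sum of the complexes of the components of $\pa N$. This gives the following compatibility with gluing.

\begin{corollary}
Let an elliptic theory be given on $N$, and let a closed hypersurface in the interior cut $N$ into $N_1$ and $N_2$. If the theory is regular on $N_1$ and on $N_2$, then it is regular on $N$.
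\end{corollary}

\subsection{A criterion on the symbol}

\begin{theorem}\label{thm:symbol}
Let the theory be elliptic. Suppose that for all $x\in\pa N$ and all $k\ne0$ the rank of $\sigma^k(x,\zeta)$ is the same for all complex $\zeta\ne0$. Then the theory is regular, and $H^k(\F,Q)$ is finite dimensional for $k\neq0$. In particular $\cL$ is Lagrangian.
\end{theorem}

No complex rank condition is imposed on $\sigma^0$, the symbol of the linearized Euler-Lagrange equations.

\begin{proof}
Let $\Lambda$ be the order reducing operator of (A3). For an integer $s$, let $L$ act on sections of $E^k_w$ by $\Lambda^{s-w}$, and put $T=LQL^{-1}$. Then $T^2=0$. The operator $T$ has order zero and is bounded on $L^2$, so it has class zero by (A2). We claim that $\Delta=TT^*+T^*T$ is elliptic in the Boutet de Monvel calculus in every degree $j\ne0$.

The interior symbol of $T$ is conjugate to $\sigma(x,i\xi)$, so that of $\Delta$ is invertible. The boundary symbol $\mathsf t$ of $T$ is conjugate to
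\[
\sigma(x,i\xi'+\nu\,\pa_t)\quad\text{acting on}\quad \mathcal S([0,\infty))\otimes E_x ,
\]
where $\nu$ is the conormal and $\xi'\ne0$ is tangential. Let us show that this complex is exact in degree $j$. The polynomial matrix $\sigma^j(x,i\xi'+\tau\nu)$ has the same rank for all $\tau\in\CC$. By the Smith normal form, after changes of bases over $\CC[\tau]$ we have
\[
\sigma^j=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\sigma^{j-1}=\begin{pmatrix}0\\p(\tau)\end{pmatrix}.
\]
By ellipticity $p(\tau)$ is surjective for imaginary $\tau$. Every operator $\pa_t-c$ is surjective on $\mathcal S([0,\infty))$: integrate from $0$ if $\re c<0$, and from $\infty$ otherwise. The Smith form of $p$ now shows that $p(\pa_t)$ is surjective, which is the exactness we need.

By (A2), the boundary symbol of $\Delta$ is a self-adjoint Fredholm operator whose kernel consists of Schwartz functions. An element $u$ of the kernel satisfies $\mathsf tu=0$ and $\mathsf t^*u=0$. By exactness $u=\mathsf tv$, so $u=0$. This proves the claim.

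Consequently $\F^j=\ker\Delta\oplus\Delta\F^j$ with $\dim\ker\Delta<\infty$ for $j\ne0$. By Lemma \ref{lem:hodge}, $H^j(\F,Q)$ is finite dimensional. For any $k$, one of the numbers $k,k+1$ is nonzero. So the same lemma gives two properties of $T:\F^k\to\F^{k+1}$:
\begin{enumerate}[(i)]
\item every smooth functional vanishing on $\ker T$ equals $\lambda T$ with $\lambda$ smooth;
\item $\im T$ is the common kernel of the smooth functionals $\lambda$ with $\lambda T=0$.
\end{enumerate}

Now fix $k$, and choose $s$ with $w\le s\le w'$ for all weights $w$ of $E^k$ and $w'$ of $E^{k+1}$. Then $L^{-1}$ on $\F^k$ and $L$ on $\F^{k+1}$ have nonpositive order and class zero. By (A2), composition with them takes smooth functionals to smooth functionals.

If $\mu$ is a smooth functional on $\F^k$ vanishing on $\ker Q$, then $\mu L^{-1}=\lambda T$ by (i). Hence $\mu=(\lambda L)Q$ with $\lambda L$ smooth. By \eqref{smooth} this is \eqref{R1}. If $f\in\F^{k+1}$ is not in $B$, then (ii) gives a smooth $\lambda$ with $\lambda T=0$ and $\lambda(Lf)\ne0$. The smooth functional $\lambda L$ vanishes on $B$, so it is given by an element of $Z_v$, and it does not vanish on $f$. This is \eqref{R2}.

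Finally, $\I^k\subset H^k(\F,Q)$, and $\I^0$ pairs nondegenerately with $\I^1$. So $\dim\I<\infty$, and \eqref{R3} follows from Lemma \ref{lem:R3}.
\end{proof}

\section{Translation invariant theories}\label{sec:const}

\subsection{The classification}

In this section $E$ is a trivial bundle of rank $m$ on $\RR^n$, and $Q$, the pairing and the weights are translation invariant. A \emph{domain} is a compact $n$-dimensional submanifold of $\RR^n$ with smooth boundary. We complexify all spaces, which affects none of the properties considered.

Let $R=\CC[\zeta_1,\dots,\zeta_n]$ act on functions by $\zeta_j=\pa_j$. Then $Q$, including its lower order terms, is an $m\times m$ matrix over $R$. Let $r$ be its rank over the field of fractions, and put $M=R^m/QR^m$.

\begin{definition}
Divide the $r\times r$ minors of $Q$ by their greatest common divisor. The \emph{exceptional set} $\Sigma\subset\CC^n$ is the set of common zeros of the quotients.
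\end{definition}

\begin{theorem}\label{thm:class}
For a translation invariant elliptic theory the following are equivalent:
\begin{enumerate}[\rm(a)]
\item the theory is regular on every domain;
\item the evolution relation is Lagrangian on every domain;
\item the set $\Sigma$ is finite.
\end{enumerate}
\end{theorem}

The set $\Sigma$ has codimension at least two, so these conditions always hold for $n\le2$. For every $n\ge3$ they can fail, see Section \ref{sec:koszul}.

The implication (a)$\Rightarrow$(b) is Proposition \ref{prop:cmr}. For the other two we need a global form of Lemma \ref{lem:par}. Take $Q^\#$ with constant coefficients. Then $\Box$ commutes with $Q$, and $q=\det\Box$ is an elliptic polynomial. With $G=Q^\#\operatorname{adj}(\Box)$ we have
\begin{equation}\label{polyhom}
QG+GQ=q .
\end{equation}
Let $\Phi$ be a fundamental solution of $q(\pa)$. Then $\operatorname{adj}(\Box)\Phi$ is a fundamental solution of $\Box$, so convolution with it differs from $\Gamma$ by an operator with smooth kernel. We may therefore take for $h$ the convolution with $G\Phi$. Then $Qh+hQ=1$ on compactly supported distributions. Thus $K=0$ in \eqref{hom}, and $\I=0$ on every domain.

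\subsection{Sufficiency}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)}]
Let $N$ be a domain. Put $\E=C^\infty(N)$, and let $\dot\E$ be the space of smooth functions on $\RR^n$ supported in $N$. Thus $\F=\E^m$ and $\dot\E^m\subset\V$. A star will denote the algebraic dual, on which $\pa_j$ acts by minus its transpose. Integration gives exact sequences of $R$-modules
\[
0\to\E\to\dot\E^*\to\cC_1\to0,\qquad 0\to\dot\E\to\E^*\to\cC_2\to0 .
\]
We use the pairing to identify $(\E^*)^m$ and $(\dot\E^*)^m$ with the duals of $\E^m$ and $\dot\E^m$. Then $Q$ acts on them by $\lambda\mapsto\lambda Q$.

The Koszul complexes of $\E$ and $\dot\E$ at $0\in\CC^n$ are de Rham complexes, computing $H^\bullet(N)$ and $H^\bullet(N,\pa N)$. By the usual Lefschetz duality both embeddings induce isomorphisms on Koszul homology. So the Koszul complexes of $\cC_1$ and $\cC_2$ at $0$ are acyclic. Conjugating by $e^{a\cdot x}$ we get the same at every $a\in\CC^n$. Hence Lemma \ref{lem:tor} applies to $\cC_1$ and $\cC_2$.

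We first prove \eqref{R2}. Let $\bar M$ be the quotient of $M$ by its torsion. By Lemma \ref{lem:minors} it is locally free outside $\Sigma$, so $\Tor_1(\bar M,\cC_1)=0$ by Lemma \ref{lem:tor}. Thus $\bar M\otimes\E\to\bar M\otimes\dot\E^*$ is injective. Every nonzero polynomial has a fundamental solution and so acts surjectively on $\E$. This gives $M\otimes\E=\bar M\otimes\E$. Therefore $M\otimes\E\to M\otimes\dot\E^*$ is injective, that is,
\[
\E^m\cap Q(\dot\E^*)^m=Q\E^m .
\]
If $f\perp Z_v$, the functional $\la f,\cdot\ra$ on $\dot\E^m$ vanishes on the kernel of $Q$, so it factors through $Q$. Hence $f\in Q\E^m=B$.

Next, $\cC_2$ is torsion free. Indeed, suppose that $\lambda\in\E^*$, $0\ne p\in R$ and $p\lambda=f\in\dot\E$. Let $\Psi$ be a fundamental solution of $p(\pa)$, and let $\check\Psi$ be its reflection. For every test function $\varphi$ on $\RR^n$,
\[
\int(\Psi*f)\varphi=\int f\,(\check\Psi*\varphi)
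=\lambda\big(p(-\pa)(\check\Psi*\varphi)|_N\big)=\lambda(\varphi|_N).
\]
So the smooth function $\Psi*f$ is supported in $N$ and represents $\lambda$.

By Lemma \ref{lem:minors}, outside $\Sigma$ the module $M$ is locally the sum of a free module and the cokernel of a square matrix with nonzero determinant. Such a matrix acts injectively on a torsion free module. So $\Tor_i(M,\cC_2)$ is supported in $\Sigma$ for $i\ge1$, and it vanishes by Lemma \ref{lem:tor}. Hence $M\otimes\dot\E\to M\otimes\E^*$ is injective, and as above we obtain
\begin{equation}\label{flat}
\dot\E^m\cap Z^\perp=Q\dot\E^m\subset B_v .
\end{equation}

Now let $f\in Z^\perp$ be arbitrary. Then $f\in Z_v$, so $u=h(1_Nf)$ satisfies $Qu=1_Nf$. The field $u$ is locally square integrable and, by (A1), smooth up to $\pa N$ from both sides. Choose a smooth field $u'$ on $\RR^n$ equal to $u$ outside $N$. Then $u-u'=1_Nv$ with $v\in\F$, and
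\[
Q(1_Nv)=1_Nf-Qu',\qquad Qu'\in\dot\E^m .
\]
So $v$ is vertical and $f-Qv\in\dot\E^m\cap Z^\perp$. By \eqref{flat}, $f\in B_v$. This proves \eqref{R1}. Since $\I=0$, Lemma \ref{lem:R3} gives \eqref{R3}.
\end{proof}

\subsection{Necessity}

Write $\D(U)=C_c^\infty(U)$. Fix a unit vector $e$ and orthonormal coordinates in which $e=(1,\dots,1)/\sqrt n$. Call an open set \emph{admissible} if it is obtained from the half-spaces $\{x_j>0\}$ by finite unions and intersections. An admissible set contains the positive orthant and is mapped into itself by translation by $se$, $s\ge0$. Let $C$ be the closed negative orthant. Its complement is admissible.

\begin{lemma}\label{lem:slide}
Assume {\rm(b)}. If $U$ is admissible, then $M\otimes\D(U)\to M\otimes\D(\RR^n)$ is injective.
\end{lemma}

\begin{proof}
Let $f=Qg$ be supported in $U$, with $g\in\D(\RR^n)^m$. We must show that $f\in Q\D(U)^m$. Write $f_y=f(\cdot-y)$. Choose $s_0>0$ such that $g_{s_0e}$ is supported in $U$. Choose a domain $N\subset U$ whose interior contains the supports of $g_{s_0e}$ and of all $f_{se}$ with $0\le s\le s_0$.

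Let $z$ be a solution of $Qz=0$ on $N$. The function $\psi(y)=\la f_y,z\ra$ is defined on a small connected neighborhood of the segment $[0,s_0e]$. By \eqref{polyhom} we have $qf=QGf$, so
\[
q(-\pa_y)\psi=\la Q(Gf)_y,z\ra=0 .
\]
Since $q$ is elliptic, $\psi$ is real analytic. Near $s_0e$ we have $\psi(y)=\la Qg_y,z\ra=0$. Hence $\psi(0)=0$.

Thus $f\in Z^\perp\cap B$ on $N$. By (b) and \eqref{lagr}, $f=Q(1_Nv)$ for a vertical $v$. It remains to smooth $1_Nv$. Cutting off $\Phi$ near the origin, write $\delta=qP+\rho$, where $P$ is a distribution, $\rho$ is smooth, and both have arbitrarily small support. Then
\[
f=Q\big(P*Gf+\rho*(1_Nv)\big)\in Q\D(U)^m . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:germs}
Assume {\rm(b)}, and put $\mathcal G=\D(\RR^n)/\D(\RR^n\setminus C)$. Then $\Tor_i(M,\mathcal G)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We show that $\Tor_i(M,\D(U))=0$ for $i\ge1$ and admissible $U$. Write $U$ as a union of convex admissible sets and use induction on their number. For one set this is flatness, see (B1) in Appendix \ref{app:alg}. Otherwise $U=U'\cup U''$, where the claim is known for $U'$, $U''$ and $U'\cap U''$. The exact sequence
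\[
0\to\D(U'\cap U'')\to\D(U')\oplus\D(U'')\to\D(U)\to0
\]
gives the claim for $i\ge2$. It also gives it for $i=1$, because by Lemma \ref{lem:slide} the first map stays injective after tensoring with $M$.

Now apply the same reasoning to $0\to\D(\RR^n\setminus C)\to\D(\RR^n)\to\mathcal G\to0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
It suffices to show that $\Ext^j(M,R)$ has finite support for every $j\ge2$. Indeed, $M$ then has projective dimension at most one outside a finite set, and $\Sigma$ is finite by Lemma \ref{lem:minors}.

Suppose that $T=\Ext^j(M,R)$ has infinite support for some $j\ge2$. Then some element of $T$ has as its annihilator a prime ideal $\p$ with infinite zero set. Represent this element by a cocycle $o:F_j\to R$, where $(F_\bullet,d)$ is a finite free resolution of $M$. By \eqref{polyhom}, multiplication by $q$ on $QR^m$ equals $QG$, so it factors through a free module. Therefore $q$ annihilates $T=\Ext^{j-1}(QR^m,R)$, and $q\in\p$.

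Choose zeros $\zeta^{(k)}\to\infty$ of $\p$. They are zeros of the elliptic polynomial $q$, so $|\zeta^{(k)}|\le c\,(1+|\re\zeta^{(k)}|)$. Passing to a subsequence, we may assume that $\re\zeta^{(k)}/|\re\zeta^{(k)}|$ converges. We take its limit as the vector $e$ above. Put
\[
t=e\cdot x,\qquad W=\{t<-1\},\qquad Y=\{\varphi\in C^\infty(W)\mid\p\varphi=0\}.
\]
We claim that for every $\varphi\in Y$ the analytic function $s\mapsto\varphi(se)$, $s<-1$, continues analytically to a neighborhood of $(-\infty,0]$.

The module $C^\infty(W)$ is injective by (B1). Hence $H_j(F_\bullet\otimes C^\infty(W))=\Hom(T,C^\infty(W))$, and this space maps onto $\Hom(R/\p,C^\infty(W))=Y$. So there is $u\in F_j\otimes C^\infty(W)$ with $du=0$ and $o(u)=\varphi$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le-3$ and to $0$ for $t\ge-2$. The support of $d(\chi u)$ meets $C$ in a compact set. Its germ along $C$ is therefore a cycle in $F_{j-1}\otimes\mathcal G$. Since $j-1\ge1$, Lemma \ref{lem:germs} gives $v\in F_j\otimes\D(\RR^n)$ with $d(\chi u-v)=0$ near $C$. As $qo$ is a coboundary, $\tilde\varphi=o(\chi u-v)$ satisfies $q\tilde\varphi=0$ near $C$, and so it is analytic there. Moreover $\tilde\varphi(se)=\varphi(se)$ for $s\ll0$. This proves the claim.

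Let $\ell(\varphi)$ be the value of the continuation at $s=0$, and let $a_i(\varphi)$ be the Taylor coefficients of $\varphi(se)$ at $s=-2$. By (A5),
\[
\ell(\varphi)=\lim_{\varepsilon\to0+}\sum_{i\ge0}\frac{2^i\,a_i(\varphi)}{\Gamma(1+\varepsilon i)} .
\]
Each $a_i$ is continuous on the Fr\'echet space $Y$. Applying the Banach-Steinhaus theorem twice, we see that $\ell$ is continuous. Now take $\varphi_k=\exp(\zeta^{(k)}\cdot x)\in Y$. On a compact subset of $W$ we have $|\varphi_k|\le\exp(-|\re\zeta^{(k)}|/2)$ for large $k$. Together with the bound on $|\zeta^{(k)}|$ this gives $\varphi_k\to0$ in $Y$. But $\ell(\varphi_k)=1$, a contradiction.
\end{proof}

\subsection{Two complements}

Call the theory \emph{proper} if the complex $(R^m,Q)$ is exact in degrees $\le0$. This is the usual requirement that the ghosts account for all gauge symmetries and all relations between them. For proper symbols the hypothesis of Theorem \ref{thm:symbol} cannot be weakened.

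\begin{corollary}
Let $Q$ be translation invariant, elliptic, proper and equal to its symbol $\sigma(\pa)$. Then $\cL$ is Lagrangian on every domain if and only if $\sigma^k$ has constant rank on $\CC^n\setminus0$ for all $k\ne0$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:symbol}. Conversely, $\Sigma$ is a finite cone, so $\Sigma\subset\{0\}$. By Lemma \ref{lem:minors}, over the local ring at any $\zeta\ne0$ the kernel of $Q$ is a direct summand. For $k<0$ the image of $\sigma^k$ equals $\ker\sigma^{k+1}$, so it is a direct summand too. Hence $\sigma^k(\zeta)$ has the generic rank. The case $k>0$ follows by transposition.
\end{proof}

When $\Sigma$ is infinite, a weaker form of the Lagrangian property survives.

\begin{proposition}
For every translation invariant elliptic theory and every domain, $\cL^\perp=\cL^{\perp\perp}$ is the unique Lagrangian subspace containing $\cL$.
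\end{proposition}

\begin{proof}
Since $\cL\subset\cL^\perp$, it suffices to show that $\cL^\perp$ is isotropic. Let $\pi u,\pi v\in\cL^\perp$, so that $Qu,Qv\in Z^\perp\subset Z_v$. The identity $Qh+hQ=1$ and its transpose show that $u-HQu$ and $v-H^tQv$ lie in $Z$. Hence
\[
\la u,Qv\ra=\la HQu,Qv\ra=\la Qu,H^tQv\ra=\la Qu,v\ra . \qedhere
\]
\end{proof}

\section{Examples of elliptic BV-BFV theories}\label{sec:ex}

\subsection{Yang-Mills theory}

Consider the first order theory of \cite[Section 5.2]{CMR} on a Riemannian spacetime, linearized at any solution. Give the fields $c,A,B,B^\dag,A^\dag,c^\dag$ the weights $0,1,2,2,3,4$. All terms containing the background are of lower order, and up to signs
\[
\sigma^{-1}c=(\zeta c,0),\qquad
\sigma^0(A,B)=(\zeta\wedge B,\ \zeta\wedge A+*B),\qquad
\sigma^1(A^\dag,B^\dag)=\zeta\wedge A^\dag .
\]
For every complex $\zeta\ne0$ the first map is injective and the last one is surjective. If $\xi\neq0$ is real and $\sigma^0(A,B)=0$, then $\xi\wedge*(\xi\wedge A)=0$, which gives $\xi\wedge A=0$ and $B=0$. So the symbol is exact in degree $0$. It is exact in degree $1$ because its Euler characteristic vanishes.

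Theorem \ref{thm:symbol} applies. At every solution, reducible or not, the evolution relation is Lagrangian and $\I$ is finite dimensional and symplectic.

\subsection{Euclidean gravity}

Let $n\ge3$ and linearize at a Riemannian Einstein metric. The complex consists of the Killing operator, the Hessian of the Einstein-Hilbert action, and the divergence, with weights $0,1,3,4$. The map $\sigma^{-1}v=\zeta\odot v$ is injective for all complex $\zeta\ne0$, because the symmetric algebra has no zero divisors. The map $\sigma^1$ is its transpose. If $\sigma^0(\xi)\gamma=0$, then the symbol of the linearized Ricci tensor vanishes on $\gamma$, so $|\xi|^2\gamma$ has the form $\xi\odot v$. As before the theory is elliptic, and it is regular by Theorem \ref{thm:symbol}.

\subsection{AKSZ theories}

Give $E^k$ the weight $k$. At any classical solution the symbol is exterior multiplication by $\zeta$, which is exact for all complex $\zeta\ne0$. These theories are therefore regular, as indicated in \cite{CMR}.

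\subsection{Holomorphic Chern-Simons theory}

Here $N$ is a complex threefold with a holomorphic volume form, $Q=\bar\pa$, and $Q_\pa=\bar\pa_b$. The theory is elliptic, with weight $k$ on $E^k$. For the abelian theory on $\CC^3$ the set $\Sigma$ is a three dimensional linear subspace. By Theorem \ref{thm:class}, the evolution relation is not Lagrangian on some domain.

On the other hand, suppose that the Levi form of $\pa N$ is nondegenerate. Kohn's Hodge decomposition for $\bar\pa_b$ \cite[Chapter 5]{FK} holds on $(0,1)$-forms on a component where the Levi form is definite, and on $(0,0)$- and $(0,2)$-forms on a component where it is indefinite. In both cases Lemma \ref{lem:hodge} gives \eqref{R3}, and the theory is regular by Theorem \ref{thm:bdry}. This agrees with the extension theorems of \cite{KR}.

\subsection{The effect of lower order terms}\label{sec:koszul}

Let $p_1,\dots,p_l\in R$ have degree at most $d$, and suppose that their parts of degree $d$ have no common real zero except $0$. The sum of their Koszul complex and its shifted dual is an elliptic theory of $BF$ type, with weight $dk$ on $E^k$. If the $p_i$ have no common factor, then $\Sigma$ consists of their common zeros and the negatives of these.

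For $n\ge3$, the pair $(\sum\pa_j^2,\ \mu\pa_1)$ gives a theory which is regular on all domains for $\mu=0$ and not for $\mu\ne0$. On $\RR^3$, the triple $(\pa_1+i\pa_2,\ \pa_3,\ \mu)$ gives a theory which is regular on all domains for $\mu\ne0$ and not for $\mu=0$. In both cases the symbol $\sigma$ is independent of $\mu$. Hence condition (c) of Theorem \ref{thm:class} cannot be replaced by a condition on $\sigma$.

\appendix

\section{Some facts from analysis}\label{app:an}

For (A1) and (A2) see \cite{BdM,G2}.

\smallskip
(A1) Products of differential operators with parametrices of elliptic differential systems have the transmission property, and so do their transposes. If $h$ is such an operator and $u$ is smooth on $N$, then $h(1_Nu)$ is smooth up to $\pa N$ from each side.

\smallskip
(A2) The Boutet de Monvel operators between sections over $N$ are closed under composition, and their interior and boundary symbols are multiplicative. Those of order $\le0$ and class zero are bounded on $L^2$, preserve smooth sections, and are closed under products and adjoints, compatibly with symbols. If the interior symbol of such an operator is invertible, its boundary symbol is Fredholm on $L^2(\RR_+)$, with kernel consisting of Schwartz functions. If both symbols are invertible, the operator is Fredholm on $L^2$ and preimages of smooth sections are smooth.

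Any operator of order zero is the sum of one of class zero and of terms factoring through boundary jets. If it is bounded on $L^2$, these terms vanish, since they vanish on a dense subspace. So it has class zero.

\smallskip
(A3) For every vector bundle over $N$ there is a Boutet de Monvel operator $\Lambda$ of order $1$ which is an isomorphism $H^s(N)\to H^{s-1}(N)$ for all real $s$, and whose inverse has order $-1$ and class zero. Here $H^s(N)$ is the Sobolev space of restrictions to the interior of $N$. See \cite{G1} and \cite[Theorem 1.3]{G3}.

\smallskip
(A4) The sum of a continuous surjection of Fr\'echet spaces and a compact operator has closed range of finite codimension \cite{Sch}.

\smallskip
(A5) If $f(z)=\sum a_iz^i$ continues analytically along the segment $[0,z_0]$, then $f(z_0)=\lim_{\varepsilon\to0+}\sum a_iz_0^i/\Gamma(1+\varepsilon i)$, where $\Gamma$ is the Gamma function. This is Mittag-Leffler summation \cite[Chapter VIII]{Ha}.

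\begin{lemma}\label{lem:hodge}
Let $X_0\xrightarrow{P}X_1\xrightarrow{S}X_2$ be a complex of inner product spaces in which $P$ and $S$ have adjoints. Put $\Delta=PP^*+S^*S$, and suppose that $X_1=\ker\Delta\oplus\Delta X_1$. Then $\ker S/\im P\cong\ker\Delta$. For $T=P$ and for $T=S$ we have $\im T=(\ker T^*)^\perp$ and $\im T^*=(\ker T)^\perp$.
\end{lemma}

\begin{proof}
We have $\ker\Delta=\ker P^*\cap\ker S$ and an orthogonal decomposition
\[
X_1=\ker\Delta\oplus PP^*X_1\oplus S^*SX_1 .
\]
The space $\im P$ is orthogonal to the first and third summands, so $\im P=\im PP^*$. Hence $X_1=\im P\oplus\ker P^*$ and $X_0=\ker P\oplus\im P^*$. The same argument applies to $S^*$ in place of $P$, and it also gives $\ker S=\ker\Delta\oplus\im P$.
\end{proof}

\section{Some facts on modules over polynomial rings}\label{app:alg}

(B1) If $U\subset\RR^n$ is open and convex, then $C^\infty(U)$ is an injective $R$-module and $\D(U)$ is a flat $R$-module. This is the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Ma,Pa}.

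\begin{lemma}\label{lem:minors}
Let $Q$, $M$, $\Sigma$ be as in Section \ref{sec:const}, and let $\cO$ be the local ring of $R$ at $\zeta$. Then $\zeta\notin\Sigma$ if and only if $Q$ is equivalent over $\cO$ to $\operatorname{diag}(Q_0,0)$, where $Q_0$ is an $r\times r$ matrix with nonzero determinant. This is the case if $M$ has projective dimension at most one at both $\zeta$ and $-\zeta$.
\end{lemma}

\begin{proof}
Since $\cO$ is factorial, $\zeta\notin\Sigma$ means that the ideal of $r\times r$ minors is principal in $\cO$. This holds for a matrix of the stated form. Conversely, if the ideal is principal, then one minor divides all the others. By Cramer's rule the remaining rows and columns are $\cO$-linear combinations of those passing through this minor, and they can be eliminated.

If $M$ has projective dimension at most one at $\zeta$, then the image of $Q$ over $\cO$ is free, so its kernel is a direct summand. The pairing identifies the transposed matrix $Q(\zeta)^T$ with $Q(-\zeta)$. So the hypothesis at $-\zeta$ shows that the kernel of $Q^T$ is also a direct summand. In bases adapted to these two kernels $Q$ has the stated form.
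\end{proof}

The Koszul complex of an $R$-module $\cC$ at $a\in\CC^n$ is $\mathcal K_a\otimes\cC$, where $\mathcal K_a$ is the Koszul complex of $\zeta_1-a_1,\dots,\zeta_n-a_n$.

\begin{lemma}\label{lem:tor}
Let $\cC$ be an $R$-module whose Koszul complex at every point is acyclic. Let $M'$ be finitely generated, and suppose that for $i\ge1$ the localization of $\Tor_i(M',\cC)$ vanishes at all but finitely many points of $\CC^n$. Then $\Tor_i(M',\cC)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a finite free resolution of $M'$. Suppose the claim is false, and let $i\ge1$ be the largest index with $T=\Tor_i(M',\cC)\ne0$. An associated prime of $T$ has a finite zero set, so it is the maximal ideal $\mathfrak m$ of a point $a$. The corner term of the spectral sequence of a double complex gives
\[
H_{n+i}(\mathcal K_a\otimes F_\bullet\otimes\cC)=H_n(\mathcal K_a\otimes T)=\{y\in T\mid\mathfrak m y=0\}\ne0 .
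\]
But this complex is acyclic, because $\mathcal K_a\otimes\cC$ is acyclic and $F_\bullet$ is a bounded complex of free modules.
\end{proof}

\end{document}
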